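\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\self}{\calD_{\Gamma}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lifting tropical self intersections in every genus}
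\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a plane curve with smooth tropicalization $\Gamma$. Len and Satriano showed that, in genus at most $1$, every rational internal divisor on $\Gamma$ comes from intersecting $C$ with a curve of the same tropicalization, and they conjectured this in every genus. We prove the conjecture. In residue characteristic zero we then replace internality by a weaker combinatorial condition, which holds exactly when the divisor lifts to a log canonical divisor on every marked curve with skeleton $\Gamma$. In genus $1$ we determine all the realizable divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that two curves in the torus $\GG_m^2$ have the same tropicalization. Where on this tropical curve can their intersection points land? Proper tropical intersections always lift \cite{OP}. For tropical curves that overlap, Morrison found a necessary condition in terms of linear equivalence \cite{Mor}, and Sukenaga found a sufficient condition for certain partial overlaps \cite{Suk}. The case of complete overlap was taken up by Len and Satriano \cite{LS}, and it is the subject of this paper.

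Let $\Gamma$ be a smooth tropical plane curve of genus $g$, whose $d$ vertices have coordinates in the value group of the ground field. Its stable self intersection $\self$ has one chip at each vertex. Given a curve $C$ with $\trop(C)=\Gamma$, a divisor $\calD\in|\self|$ is \emph{$C$-realizable} if $\calD=\trop(C\cap C')$ for some $C'$ with $\trop(C')=\Gamma$. Such a divisor is \emph{rational}, meaning that its chips have coordinates in the value group. When the valuation is surjective, the $C$-realizable divisors form a polyhedral complex of pure dimension $d-g$ \cite[Theorem 1]{LS}. We want to know which divisors it contains.

\begin{definition}\label{def:internal}
A cell of $|\self|$ is specified by placing $n$ chips at given vertices and the others in the interiors of given edges. A divisor is \emph{internal} if it lies in the closure of such a cell of dimension $d-g-n$.
\end{definition}

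By \cite[Theorem 2]{LS}, rational internal divisors are realizable when $g\leq1$. Our first result removes the restriction on the genus, and so proves \cite[Conjecture 5.3]{LS}.

\begin{maintheorem}\label{thm:internal}
Let $\Gamma=\trop(C)$ be smooth of any genus, over a field of any characteristic and residue characteristic. Then all rational internal divisors are $C$-realizable.
\end{maintheorem}

Most of the paper is about a larger class of divisors. For a continuous piecewise linear function $\phi\colon\Gamma\to\RR$ with integer slopes and finitely many pieces, write $s_\xi$ for its outgoing slope in a tangent direction $\xi$. We call $\phi$ a \emph{potential} of $\calD$ if
\begin{equation}\label{eq:potential}
\calD(p)=\val(p)-2-\sum_{\xi\text{ at }p}s_\xi\qquad\text{for all }p\in\Gamma,
\end{equation}
where $\val$ denotes valence. Each $\calD\in|\self|$ has a bounded potential, unique up to a constant. Adding to it a linear function $\langle m,\cdot\,\rangle$ with $m\in\ZZ^2$ gives a potential again, which we call a \emph{twist}.

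Think of $\phi$ as a height function. A \emph{pass} is a point with exactly two directions of non-positive slope. A \emph{circuit} is an embedded circle in $\Gamma$, or an embedded line joining two unbounded edges. The \emph{summit} of a circuit $\gamma$ is the set where $\phi|_\gamma$ attains its maximum; it is empty if $\phi|_\gamma$ is unbounded above. By a \emph{subgraph} we mean a finite union $Y\subset\Gamma$ of compact intervals of positive length, and $\val_Y(p)$ is the number of directions at $p$ that point into $Y$.

\begin{definition}\label{def:obstruction}
An \emph{obstruction} for a potential $\phi$ of $\calD$ consists of a subgraph $Y$ on which all slopes of $\phi$ are nonzero and a finite set $T$ of passes, not both empty, such that
\begin{enumerate}
\item[(i)] no summit of a circuit contains exactly one point of $T$, and
\item[(ii)] $\val_Y(p)+\mathbf 1_T(p)\geq\calD(p)+2$ for all $p\in Y\cup T$, except possibly at one point that is not a vertex and carries no chip.
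\end{enumerate}
\end{definition}

Figure \ref{fig:square} shows an example. The existence of an obstruction can be tested greedily in polynomial time (Remark \ref{rem:algorithm}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.75]
\draw[blue] (-1,-1) rectangle (1,1);
\draw[blue] (-1,1) -- (-2.4,2.4);
\draw[blue] (1,1) -- (2.4,2.4);
\draw[blue] (1,-1) -- (2.4,-2.4);
\draw[blue] (-1,-1) -- (-2.4,-2.4);
\draw[red,ultra thick] (1,1) -- (-1,1) -- (-1,-1);
\draw[red,thick,fill=white] (1,1) circle (.11);
\draw[red,thick,fill=white] (-1,-1) circle (.11);
\fill (-1.9,1.9) circle (.09);
\fill (1.9,-1.9) circle (.09);
\node[right] at (-1.8,2) {\small $3p_1$};
\node[left] at (1.8,-2) {\small $p_3$};
\node[left] at (-1,.8) {\small $v_1$};
\node[right] at (1,.8) {\small $v_2$};
\node[right] at (1,-.8) {\small $v_3$};
\node[left] at (-1,-.8) {\small $v_4$};
\end{tikzpicture}
\caption{The bounded potential of $3p_1+p_3$ is constant on the line through $v_2,v_3,v_4$. It rises with slope $1$ from $v_2$ and $v_4$ to $v_1$ and from $v_3$ to $p_3$, and with slope $3$ from $v_1$ to $p_1$. The two thick edges and $T=\{v_2,v_4\}$ form an obstruction.}
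\label{fig:square}
\end{figure}

By adjunction, the intersections $C\cap C'$ are log canonical divisors on the compactification of $C$. So realizability makes sense on any \emph{lift} of $\Gamma$, that is, on any smooth projective curve $X$ of genus $g$ with a finite set $B\subset X$ and an isometry between $\Gamma$ and the skeleton of $X\setminus B$. Our main result determines the divisors that are realizable on all lifts.

\begin{maintheorem}\label{thm:main}
Assume that the residue characteristic is $0$, and let $\calD\in|\self|$ be rational. Then $\calD$ is the tropicalization of a divisor in $|K_X+B|$ for every lift $(X,B)$ of $\Gamma$ if and only if the bounded potential of $\calD$ has no obstruction.
\end{maintheorem}

Internal divisors have no obstruction, and every $\Gamma$ of positive genus carries unobstructed divisors that are not internal (Example \ref{ex:cycle}). On a plane curve we may also use twists. On the other hand, plane curves are special among lifts, and to exploit an obstruction we need it to be \emph{non-resonant}. This is a linear independence condition on the lengths of its edges (Definition \ref{def:resonant}).

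\begin{maintheorem}\label{thm:plane}
Assume that the residue characteristic is $0$, and let $\calD\in|\self|$ be rational with bounded potential $\phi$.
\begin{enumerate}
\item If some twist of $\phi$ has no obstruction, then $\calD$ is $C$-realizable for every $C$ with $\trop(C)=\Gamma$.
\item If some twist of $\phi$ has a non-resonant obstruction, then $\calD$ fails to be $C$-realizable for some $C$ with $\trop(C)=\Gamma$.
\item If $g\leq1$, then one of these two cases occurs.
\end{enumerate}
\end{maintheorem}

We also give necessary and sufficient conditions for an individual curve $C$: in every genus for a class of divisors that includes a neighborhood of $\self$ (Corollary \ref{cor:forest}), and in genus $1$ for all divisors (Theorem \ref{thm:genus1}). For plane curves of genus $g\geq2$ we do not obtain a complete classification, and part (3) does not extend to them (Example \ref{ex:resonant}).

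For a divisor that lies in one of the cells of Definition \ref{def:internal} itself, Theorem \ref{thm:internal} can also be deduced from Jell's lifting theorem for break divisors \cite[\S3]{Jell}, after lifting $d-g$ of the chips arbitrarily. That argument needs a chip on every cycle, and Theorem \ref{thm:main} does not.

The closest precedent for Theorem \ref{thm:main} is the work of M\"oller, Ulirsch and Werner \cite{MUW}, who decide when a tropical canonical divisor is realizable on \emph{some} curve. Their result rests on the global residue condition of \cite{BCGGM}, whose non-Archimedean form is due to Temkin and Tyomkin \cite{TT}. In these works the curve is constructed together with the differential, while in our problem it is given. We therefore argue by counting dimensions: the reductions of differentials satisfy a linear system over the residue field, and when its equations are independent, every solution lifts. Amini, Esteves and Garcez use a count of residue conditions in a similar way to study limits of canonical series \cite{AEG1,AEG2}. What is new here is that obstructions describe exactly the dependencies that occur in this system as the lift varies.

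\section{Background}

Let $K$ be an algebraically closed field with a non-trivial non-Archimedean valuation $\nu$, value group $\Lambda\subset\RR$, valuation ring $R$, and residue field $k$. We assume that $K$ is complete; see Remark \ref{rem:complete} for the general case. A bar denotes reduction to $k$. Fix a homomorphism $\Lambda\to K^*$, $c\mapsto t^c$, with $\nu(t^c)=c$. We tropicalize by applying $\nu$ to each coordinate, which differs from \cite{LS} by a sign.

The graph $\Gamma$ is trivalent, and we measure its edges by lattice length. It has $b\geq3$ unbounded edges, or \emph{legs}, and $d=2g-2+b$. Fix a rational divisor $\calD\in|\self|$ and a potential $\phi$ of $\calD$, not necessarily bounded. A \emph{node} is a vertex of $\Gamma$ or a point in the support of $\calD$, and $N$ is the set of nodes. After adding a constant, we have $\phi(N)\subset\Lambda$.

The nodes cut $\Gamma$ into \emph{segments}, of which $|N|+g-1$ are bounded. On each segment $\phi$ is linear, and the segment is \emph{flat} or \emph{sloped} according to whether the slope is zero. The \emph{ends} of a segment are the directions at nodes that point into it. We choose an interior point of each segment and call it the midpoint. Let $\mu_j$ be the outward slope of $\phi$ far along the $j$-th leg. Summing \eqref{eq:potential} over all $p$ gives $\sum\mu_j=0$.

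\subsection{Lifts and differentials}

We recall some standard facts, referring to \cite{BPR13} for skeleta and to \cite[\S\S2--3]{TT} for differentials. Let $(X,B)$ be a lift, let $B_j\in B$ be the point at the end of the $j$-th leg, and let $\tau\colon X\setminus B\to\Gamma$ be the retraction. Each node $p$ has a residue curve $X_p\cong\PP^1_k$, and the directions at $p$ are points of $X_p$.

Over each open segment lies an open annulus or a punctured disc. For an end $\xi$ at $p$, choose a coordinate $z_\xi$ on it such that $\nu(z_\xi)$ is the distance from $p$ along the segment. Its reduction $\bar z_\xi$ is a formal uniformizer of $X_p$ at $\xi$. For a bounded segment $\sigma$ of length $\ell_\sigma$ with ends $\xi,\xi'$, we arrange that $z_\xi z_{\xi'}$ is a constant $q_\sigma$, and define the \emph{gluing constant}
\[
\lambda_\sigma=\overline{t^{-\ell_\sigma}q_\sigma}\in k^*.
\]
At vertices we normalize these choices. Order the three directions at each vertex $p$ once and for all, and let $w$ be the coordinate on $X_p$ that sends them to $0,1,\infty$. We scale the $z_\xi$ so that their reductions agree to first order with $w$, $1-w$ and $1/w$. If a segment is a whole edge $e$, then $\lambda_e$ depends only on the lift.

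\begin{lemma}\label{lem:anyLift}
Every assignment of constants $\lambda_e\in k^*$ to the bounded edges comes from a lift.
\end{lemma}

\begin{proof}
This is the usual gluing construction; see \cite[\S3]{ABBR}. Take a copy of $\PP^1_K$ for each vertex, with $z_\xi=w$, $1-w$, $1/w$. For each bounded edge $e$ with ends $\xi,\xi'$, remove the discs $\nu(z_\xi)\geq\ell_e$ and $\nu(z_{\xi'})\geq\ell_e$, and glue the adjacent open annuli by $z_\xi z_{\xi'}=q_e$, where $t^{-\ell_e}q_e$ reduces to $\lambda_e$. The result is a smooth proper analytic curve, hence algebraic. We mark the points $z_\xi=0$ that correspond to legs.
\end{proof}

Let $\omega\neq0$ be a meromorphic differential on $X$ with no poles outside $B$. For each end $\xi$, expand $\omega=\sum_i a_{\xi,i}\,z_\xi^i\,dz_\xi/z_\xi$. We use three facts.
\begin{enumerate}
\item[(F1)] There is a continuous piecewise linear function $\phi_\omega$ on $\Gamma$ whose value at distance $y$ along the segment of $\xi$ is $\min_i(\nu(a_{\xi,i})+iy)$. It is concave on segments, and its slope far along the $j$-th leg is $\ord_{B_j}(\omega)+1$. It is a potential of the image under $\tau$ of the divisor of $\omega$ on $X\setminus B$.
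\item[(F2)] If $p$ is a node and $c\in\Lambda$ satisfies $c\leq\phi_\omega(p)$, then $t^{-c}\omega$ reduces to a differential on $X_p$, which is nonzero exactly when $c=\phi_\omega(p)$. It has poles only at the directions of $\Gamma$, and its expansions there are obtained by reducing term by term.
\item[(F3)] At each node $p$ we have $\sum_{\xi\text{ at }p}a_{\xi,0}=0$.
\end{enumerate}
The first two facts hold in any characteristic, since $dz_\xi/z_\xi$ is a local generator of the log dualizing sheaf of the semistable model determined by $N$. The third is the residue theorem \cite[\S3.1]{TT}, which we need only when $\operatorname{char}k=0$.

We say that $\phi$ is \emph{realized} on $(X,B)$ if $\phi=\phi_\omega$ for some $\omega$. By (F1), the bounded potential of $\calD$ is realized if and only if $\calD=\tau(D)$ for some $D\in|K_X+B|$ supported on $X\setminus B$.

\subsection{Plane curves}

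Let $\Delta$ be the polygon dual to $\Gamma$ and $A=\Delta\cap\ZZ^2$, so that $|A|=g+b$. A curve $C$ with $\trop(C)=\Gamma$ has an equation $f=\sum_{a\in A}f_a\chi^a$ in which all coefficients are nonzero. Its closure $X$ in the toric surface of $\Delta$ is smooth of genus $g$, avoids the torus fixed points, and meets the boundary transversally in a set $B$ of $b$ points. Tropicalization identifies the skeleton of $C$ isometrically with $\Gamma$, and agrees with $\tau$ \cite{BPR16,Jell}. Thus $(X,B)$ is a lift.

\begin{lemma}\label{lem:adjunction}
Let $\phi$ be any twist of the bounded potential of $\calD$. Then $\calD$ is $C$-realizable if and only if $\phi$ is realized on $(X,B)$.
\end{lemma}

\begin{proof}
Multiplying $\omega$ by $\chi^m$ adds $\langle m,\cdot\,\rangle$ to $\phi_\omega$, so we may assume that $\phi$ is bounded. By adjunction, Laurent polynomials supported on $A$ restrict to sections of $\Omega_X(B)$. The kernel of restriction is $Kf$, and $h^0(\Omega_X(B))=g+b-1$, so every section comes from such a polynomial $h$. As in \cite[Lemma 3.2]{LS}, the polynomial $f+t^ch$ cuts out the same divisor on $C$ as $h$, and has tropical curve $\Gamma$ for $c\gg0$. Hence the intersections $C\cap C'$ of degree $d$ are exactly the members of $|K_X+B|$ supported on $C$.
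\end{proof}

Let $e$ be a bounded edge, dual to the common side of the triangles $aa'c$ and $aa'c'$. These are unimodular, so $c+c'=(2-i)a+ia'$ for an integer $i$. Define
\[
L_e=[c]+[c']-(2-i)[a]-i[a']\in\ZZ^A.
\]
The length of $e$ is the pairing of $L_e$ with $(\nu(f_a))_a$. Let $\hat f\in(k^*)^A$ be the vector of leading coefficients $\overline{t^{-\nu(f_a)}f_a}$.

\begin{lemma}\label{lem:planeGluing}
For the lift defined by $f$ we have $\lambda_e=\pm\hat f^{L_e}$, with a sign that does not depend on $f$.
\end{lemma}

\begin{proof}
Write $M_a=f_a\chi^a$, and let $\xi$ be the end of $e$ at the vertex dual to $aa'c$. The residue curve there is the line $1+M_{a'}/M_a+M_c/M_a=0$. On it, $M_c/M_a$ is a coordinate that vanishes at $\xi$ and sends the other two directions to $-1$ and $\infty$. So $M_c/M_a=\pm z_\xi(1+\epsilon)$ with $\nu(\epsilon)>0$ on the annulus over $e$, and likewise for $M_{c'}/M_a$ at the other end. The product of these two functions is $f^{L_e}(M_{a'}/M_a)^i$, and $M_{a'}/M_a$ reduces to $-1$ on the annulus.
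\end{proof}

\section{Realizing divisors via reduction}\label{sec:reduction}

In this section we fix a lift $(X,B)$ and allow any characteristic. We first turn realizability into a question about a vector space over $k$ (Proposition \ref{prop:reduction}). We then compute that space for internal divisors, which gives Theorem \ref{thm:internal}.

\subsection{The space of reductions}

For each node $p$, let
\[
U_p=H^0\Big(X_p,\Omega_{X_p}\big(\textstyle\sum_{\xi\text{ at }p}(1-s_\xi)\xi\big)\Big),\qquad U=\bigoplus_{p\in N}U_p.
\]
By \eqref{eq:potential}, the line bundle here has degree $\calD(p)$. Hence $\dim U_p=\calD(p)+1$ and $\dim U=d+|N|$. For a direction $\xi$ at $p$, let $\lc_\xi\colon U_p\to k$ be the coefficient of $\bar z_\xi^{\,s_\xi}\,d\bar z_\xi/\bar z_\xi$. The forms $\lc_\xi$ at $p$ are evaluations at distinct points of $\PP^1$, so any $\calD(p)+1$ or fewer of them are linearly independent. If $p$ is a vertex, our normalization makes $U_p$ and these forms independent of the lift.

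On $X$ we consider
\[
V=H^0\Big(X,\Omega_X\big(\textstyle\sum_j(1-\mu_j)B_j\big)\Big).
\]
This line bundle has degree $d>2g-2$, so $\dim V=d-g+1$. Let $V^\circ$ be the $R$-module of $\omega\in V$ with $\phi_\omega\geq\phi$, including $\omega=0$. Reducing $t^{-\phi(p)}\omega$ at each node $p$ defines a map $V^\circ\to U$, by (F1) and (F2). We denote its image by $W$.

\begin{proposition}\label{prop:reduction}
The subspace $W\subset U$ has the following properties.
\begin{enumerate}
\item $\dim W=d-g+1$.
\item For each bounded segment $\sigma$ with ends $\xi,\xi'$, the form $G_\sigma=\lc_{\xi'}+\lambda_\sigma^{s_\xi}\lc_\xi$ vanishes on $W$.
\item The potential $\phi$ is realized if and only if no $\lc_\xi$ vanishes identically on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For nonzero $\omega\in V$, the function $\phi_\omega-\phi$ is concave on every segment and non-decreasing on the unbounded ones. So it attains its minimum $c$ at a node, and $t^{-c}\omega$ is an element of $V^\circ$ with nonzero image in $U$.

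Choose one direction $\xi$ at each node $p$. Define $\iota\colon V\to K^{d+|N|}$ by listing the coefficients $t^{-\phi(p)}a_{\xi,i}$ for $s_\xi\leq i\leq s_\xi+\calD(p)$. The corresponding coefficients identify $U$ with $k^{d+|N|}$, and the map $V^\circ\to U$ becomes the reduction of $\iota$. By the previous paragraph, $c$ is the least valuation of a coordinate of $\iota(\omega)$. Hence $\iota$ is injective and $\iota(V^\circ)=\iota(V)\cap R^{d+|N|}$. By Gaussian elimination, $\iota(V)$ is the row space of a matrix over $R$ that contains an identity matrix of size $\dim V$. This proves (1).

Substituting $z_\xi=q_\sigma/z_{\xi'}$ gives $a_{\xi',-i}=-q_\sigma^i\,a_{\xi,i}$. Since $\phi$ changes by $s_\xi\ell_\sigma$ along $\sigma$, the case $i=s_\xi$ reduces to (2).

Finally, let $\omega\in V^\circ$ have image $u$, and let $\xi$ be a direction at a node $p$. We have $\lc_\xi(u)\neq0$ exactly when $\nu(a_{\xi,s_\xi})=\phi(p)$. By (F1), this holds exactly when $\phi_\omega=\phi$ on the segment of $\xi$. So $\phi$ is realized if and only if some $u\in W$ has all $\lc_\xi(u)\neq0$. As $k$ is infinite, (3) follows.
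\end{proof}

\begin{remark}\label{rem:complete}
Our results on plane curves do not require $K$ to be complete. Suppose that a Laurent polynomial $h$ over the completion realizes $\calD$ as in Lemma \ref{lem:adjunction}. Then so does any sufficiently close polynomial over $K$, because the two differentials have the same image in $W$. The curve in Theorem \ref{thm:plane}(2) will be specified only by the valuations and leading coefficients of $f$, so it too can be chosen over $K$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:internal}}

The equations $G_\sigma=0$ alone lead to a simpler relative of Definition \ref{def:obstruction}.

\begin{definition}
A \emph{trap} for $\calD$ is a nonempty subgraph $Y$ with $\val_Y(p)\geq\calD(p)+2$ for all $p\in Y$, except possibly at one point that is not a node.
\end{definition}

\begin{proposition}\label{prop:trap}
If $\calD$ has no trap, then $\phi$ is realized on every lift.
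\end{proposition}

\begin{proof}
Fix an end $\xi_0$. We claim that the forms $G_\sigma$ and $\lc_{\xi_0}$ are linearly independent on $U$. Otherwise, expand a dependency as $\sum\beta_\xi\lc_\xi=0$, and let $Y$ be the union, over the ends $\xi$ with $\beta_\xi\neq0$, of the intervals from the node of $\xi$ to the midpoint of its segment. Then $Y$ is nonempty. The only midpoint that can be a leaf of $Y$ lies on the segment of $\xi_0$. The dependency holds on each $U_p$ separately, so $\val_Y(p)\geq\calD(p)+2$ at every node $p\in Y$. Thus $Y$ is a trap, which proves the claim.

The common kernel of the $G_\sigma$ therefore has dimension $(d+|N|)-(|N|+g-1)=d-g+1$, and $\lc_{\xi_0}$ does not vanish on it. By Proposition \ref{prop:reduction}, this kernel is $W$ and $\phi$ is realized.
\end{proof}

\begin{lemma}\label{lem:internal}
An internal divisor has no trap.
\end{lemma}

\begin{proof}
Let $\calD$ lie in the closure of a cell of dimension $d-g-n$, whose divisors have $d-n$ chips in the interiors of edges $e_1,\dots,e_{d-n}$. By the tropical Abel--Jacobi theorem \cite{MZ}, sliding chips along short oriented paths $c_i$ preserves the divisor class if and only if $\sum c_i$ has total signed length zero on every cycle. On our cell this imposes $g-g'$ independent linear conditions, where $g'$ is the first Betti number of $\Gamma$ with the interiors of the $e_i$ removed. Hence $g'=0$. In other words, each divisor of the cell has, on every cycle, a chip that is not at a vertex.

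Suppose that $Y$ is a trap for $\calD$. The only chips of $\calD$ on $Y$ are single chips at vertices $p$ with $\val_Y(p)=3$. Choose $\calD'$ in the cell very close to $\calD$, obtained by sliding the chips of $\calD$ along paths $c_i$, some of which may have length zero. The paths that meet $Y$ start at such vertices, lie in $Y$, are disjoint, and avoid the exceptional point of $Y$. Since $\sum c_i$ has signed length zero on every cycle, it is the slope of a continuous function $\psi$ on $\Gamma$.

Let $Y'$ be the set where $\psi|_Y$ is minimal. As $\psi$ increases along the $c_i$, the set $Y'$ meets each $c_i$ at most in its starting point. Away from the $c_i$, the function $\psi$ is locally constant. So every point of $Y'$ has at least two directions into $Y'$, apart from the exceptional point, which has at least one. A finite graph with no isolated point and at most one leaf contains a cycle. Every chip of $\calD'$ on a cycle in $Y'$ is at a vertex, a contradiction.
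\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:internal}]
Combine Lemma \ref{lem:internal}, Proposition \ref{prop:trap} and Lemma \ref{lem:adjunction}.
\end{proof}

\section{Unobstructed divisors}\label{sec:obstructions}

From now on $\operatorname{char}k=0$, unless stated otherwise. When $\calD$ has a trap, the forms $G_\sigma$ may cut out a space larger than $W$, and we add equations that come from residues. Lemma \ref{lem:residues} describes these equations and accounts for condition (i) of Definition \ref{def:obstruction}. Lemma \ref{lem:ports} describes the linear relations at a single node and accounts for condition (ii). Propositions \ref{prop:sufficient} and \ref{prop:necessary} then give the two directions of Theorem \ref{thm:main}.

\begin{example}[Illustrating the proof of Theorem \ref{thm:main}]
In Figure \ref{fig:square}, each $U_{v_i}$ is a line. A nonzero element of $U_{v_2}$ has simple poles at the two flat directions. Its residue is carried along the flat line and determines an element of $U_{v_4}$. The equations $G_\sigma=0$ on the two thick edges now determine an element of $U_{v_1}$ in two ways. The answers agree only for one value of the ratio of the gluing constants of these edges, so the divisor is not realizable on a general lift. The obstruction records this closed chain of deductions: $Y$ holds the steps that use leading coefficients, and $T$ those that use residues.
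\end{example}

For a node $p$, let $F_p$ be the space of $k$-vectors $(\rho_\xi)$, indexed by the directions at $p$, that have sum zero and satisfy $\rho_\xi=0$ whenever $s_\xi>0$. Taking residues gives maps $r\colon U_p\to F_p$. By \eqref{eq:potential}, each node has a direction of non-positive slope, and $\dim F_p$ is one less than the number of such directions.

For an oriented circuit $\gamma$, define $[\gamma]\in\bigoplus_pF_p$ as follows. At each node on the summit of $\gamma$, it is $1$ on the outgoing direction and $-1$ on the incoming one. All its other entries are zero. Let $F$ be the span of the vectors $[\gamma]$.

For a pass $p$, we write $\rho_p$ for a coordinate $\rho_\xi$, where $\xi$ is one of the two directions of non-positive slope if $p$ is a node, and an end of the flat segment containing $p$ otherwise. In both cases $\rho_p([\gamma])=\pm1$ if $p$ is on the summit of $\gamma$, and $\rho_p([\gamma])=0$ if not. Let $b'$ be the number of legs with $\mu_j\leq0$. Since $\sum\mu_j=0$, we have $b'\geq1$.

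Part (1) of the next lemma is a version of the global residue condition \cite{BCGGM,TT} and of the dimension count in \cite{AEG1}.

\begin{lemma}\label{lem:residues}
The following hold.
\begin{enumerate}
\item $\dim F\leq g+b'-1$, and $r(W)\subset F$ for every lift.
\item A finite set $T$ of passes satisfies condition (i) if and only if there are nonzero scalars $\alpha_p$ such that $\sum_{p\in T}\alpha_p\rho_p$ vanishes on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Form a graph $\widehat\Gamma$ from the segments, by deleting the unbounded ones with $\mu_j>0$ and joining the other $b'$ unbounded ones at a new vertex. Its first Betti number is $g+b'-1$, and its cycles are the circuits with nonempty summit. Give each of its segments the weight $h(\sigma)=\max_\sigma\phi$, and choose a spanning tree of least total weight. Each segment $\sigma$ outside the tree has a fundamental cycle $\gamma_\sigma$. By minimality of the tree, the maximum of $\phi$ on $\gamma_\sigma$ is $h(\sigma)$.

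Let $a$ be a $K$-valued flow on $\widehat\Gamma$ whose value $a_\sigma$ on each segment has valuation at least $h(\sigma)$. Define its leading part by assigning to each direction $\xi$ at a node $p$ the reduction of $t^{-\phi(p)}a_\xi$, where $a_\xi$ is the outflow along $\xi$. We have $a=\sum a_\sigma\gamma_\sigma$, summed over the segments outside the tree. So the leading part of $a$ is
\[
\sum\overline{t^{-h(\sigma)}a_\sigma}\;[\gamma_\sigma].
\]
If $\phi$ has maximum $c$ on a circuit $\gamma$, then $[\gamma]$ is the leading part of $t^c\gamma$. Hence the $g+b'-1$ vectors $[\gamma_\sigma]$ span $F$.

Now let $\omega\in V^\circ$ have image $u\in W$. Its residues $a_{\xi,0}$ vanish on the deleted segments, are opposite at the two ends of a bounded segment, and satisfy (F3). They therefore form a flow on $\widehat\Gamma$. By (F1) we have $\nu(a_{\xi,0})\geq\phi_\omega\geq\phi$ on the whole segment of $\xi$. The leading part of this flow is $r(u)$, so $r(u)\in F$.

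(2) If such scalars exist, evaluating at $[\gamma]$ gives (i). Conversely, assume (i). Since $k$ is infinite, it suffices to show that each $\rho_p|_F$ with $p\in T$ is in the span of the others. If this fails for $p$, then there is a vector $\sum c_\gamma[\gamma]$ on which $\rho_p$ is nonzero and the others vanish. Consider the $k$-valued flow $\sum c_\gamma\gamma$, summed only over the circuits with maximum $\phi(p)$. It is supported in $\{\phi\leq\phi(p)\}$, and at height $\phi(p)$ it agrees with our vector. So its support contains $p$ and no other point of $T$ of that height. Every segment in the support of a flow lies on a cycle in the support. This gives a circuit whose summit meets $T$ only in $p$, contrary to (i).
\end{proof}

The \emph{ports} of a node $p$ are the following linear forms on $U_p$: the form $\lc_\xi$ for each sloped direction $\xi$, and the form $\rho_p\circ r$ if $p$ is a pass.

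\begin{lemma}\label{lem:ports}
Let $p$ be a node.
\begin{enumerate}
\item A nonempty set of ports of $p$ satisfies a linear relation with all coefficients nonzero if and only if it has at least $\calD(p)+2$ elements.
\item If $p$ is not a pass, and $\alpha$ is a linear form on $F_p$ such that $\alpha\circ r$ is in the span of the ports, then $\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\dim U_p=\calD(p)+1$ and $k$ is infinite, it is enough to prove that any $\calD(p)+1$ or fewer ports are independent. We already know this if $p$ is not a pass. We also know it if $p$ is a pass with a flat direction $\xi$, since then $\rho_p\circ r=\pm\lc_\xi$.

In the remaining case, $p$ has exactly two directions of negative slope, say $-a$ and $-a'$. Put them at $w=0$ and $w=\infty$, and write the elements of $U_p$ as $Q(w)w^{-a}\,dw/w$ with $\deg Q\leq a+a'$. Up to scalars, three of the ports are the coefficients of $1$, $w^a$ and $w^{a+a'}$ in $Q$. If $p$ has valence $2$, then $Q$ is arbitrary and we are done.

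Otherwise, put the third direction at $w=1$ and call its slope $c+1$. Then $\calD(p)=a+a'-c$, the polynomial $Q$ must vanish to order $c$ at $1$, and the last port is a multiple of $Q^{(c)}(1)$. Set $j$ of the first three ports equal to zero, as well as $\epsilon\in\{0,1\}$ copies of the last, where $j+\epsilon\leq\calD(p)+1$. The solutions are the polynomials with $a+a'+1-j$ prescribed monomials that vanish to order $c+\epsilon$ at $1$. Written in terms of $w\,d/dw$, the vanishing conditions form a Vandermonde matrix in the exponents. They are independent, because $\operatorname{char}k=0$ and $c+\epsilon\leq a+a'+1-j$. So the solutions have codimension $j+\epsilon$ in $U_p$, as required.

(2) If $p$ has only one direction of non-positive slope, then $F_p=0$. If it has three, then an element of $U_p$ may have arbitrary principal parts of the allowed orders, provided that its residues sum to zero. So every element of $F_p$ is the residue vector of a differential on which all ports vanish.
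\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\phi$ has no obstruction, then it is realized on every lift.
\end{proposition}

\begin{proof}
Fix a lift, let $S$ be the set of bounded sloped segments, and consider
\[
\Phi\colon U\oplus F\longrightarrow\bigoplus_{p\in N}F_p\oplus k^S,\qquad
(u,\rho)\longmapsto\big(r(u)-\rho,\ (G_\sigma(u))_{\sigma\in S}\big).
\]
Fix an end $\xi_0$. Let $y$ be the form $\lc_{\xi_0}(u)$ if $\xi_0$ is sloped, and the form $\rho_{\xi_0}$ if $\xi_0$ is flat. In both cases $y=\lc_{\xi_0}$ on $\ker\Phi$.

We claim that $(\Phi,y)$ is surjective. If not, there are forms $\alpha_p$ on $F_p$ and scalars $c_\sigma,c$, not all zero, with
\begin{equation}\label{eq:dependency}
\sum_p\alpha_p\big(r(u)-\rho\big)+\sum_{\sigma\in S}c_\sigma G_\sigma(u)+c\,y=0\qquad\text{on }U\oplus F.
\end{equation}
Collect the terms $c_\sigma G_\sigma$, together with $c\,y$ if $\xi_0$ is sloped, into a sum $\sum\beta_\xi\lc_\xi$ over sloped ends. Define $Y$ from the $\beta_\xi$ as in the proof of Proposition \ref{prop:trap}. Restricting \eqref{eq:dependency} to $U_p$ gives
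\[
\alpha_p\circ r+\sum_{\xi\text{ at }p}\beta_\xi\lc_\xi=0.
\]
By Lemma \ref{lem:ports}(2), $\alpha_p=0$ unless $p$ is a pass, in which case $\alpha_p$ is a multiple of $\rho_p$. Let $T$ consist of the nodes with $\alpha_p\neq0$, together with the midpoint of the segment of $\xi_0$ if $\xi_0$ is flat and $c\neq0$. Then $Y$ and $T$ are not both empty. Restricting \eqref{eq:dependency} to $F$ and applying Lemma \ref{lem:residues}(2) gives condition (i). Lemma \ref{lem:ports}(1) gives the inequality in (ii) at all nodes of $Y\cup T$, and elsewhere it can fail only at the midpoint of the segment of $\xi_0$. So $(Y,T)$ is an obstruction, which proves the claim.

Now we count. A bounded segment has one end of non-positive slope if it is sloped and two if it is flat, and the unbounded segments have $b'$ in total. So the target of $\Phi$ has dimension $2(|N|+g-1)+b'-|N|$. Since $\Phi$ is surjective, Lemma \ref{lem:residues}(1) gives
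\[
\dim\ker\Phi\leq(d+|N|)+(g+b'-1)-(|N|+2g-2+b')=d-g+1.
\]
By Proposition \ref{prop:reduction} and Lemma \ref{lem:residues}(1), the map $u\mapsto(u,r(u))$ embeds the $(d-g+1)$-dimensional space $W$ in $\ker\Phi$, so it is an isomorphism. By the claim, $\lc_{\xi_0}$ does not vanish on $W$. As $\xi_0$ was arbitrary, $\phi$ is realized.
\end{proof}

For the converse, we first describe the shape of an obstruction $(Y,T)$. At a node $p$ of valence $2$, the left side of (ii) is at most $2$, unless both slopes are negative, in which case it is at most $3$ and $\calD(p)\geq2$. So every node of $Y\cup T$ is a vertex. Let $E_Y$ be the set of edges of $\Gamma$ contained in $Y$; each of them is a bounded sloped segment. There are three possibilities.
\begin{enumerate}
\item[(a)] There is no exceptional point. Then $Y$ is the union of $E_Y$, which is nonempty.
\item[(b)] The exceptional point is a leaf of $Y$. Then $Y$ is the union of $E_Y$ and one more interval, which leaves a vertex in a direction $\xi_0$.
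\item[(c)] The exceptional point is a point of $T$ inside a flat segment, with an end $\xi_0$. Then $Y$ is the union of $E_Y$.
\end{enumerate}
Orient each $e\in E_Y$ from a vertex $e^-$ to a vertex $e^+$, and let $s_e\neq0$ be the slope of $\phi$ along it.

\begin{proposition}\label{prop:necessary}
For every obstruction $(Y,T)$ there is a vector $\theta\in(k^*)^{E_Y}$ with the following property. Suppose that a lift satisfies
\[
\lambda_e^{s_e}\,\kappa(e^+)/\kappa(e^-)=\theta_e\qquad\text{for all }e\in E_Y,
\]
for some $k^*$-valued function $\kappa$ on the vertices that equals $1$ at the vertices in $T$. Then $\phi$ is not realized on this lift.
\end{proposition}

\begin{proof}
Choose nonzero scalars $\alpha_p$ for $p\in T$ as in Lemma \ref{lem:residues}(2). At each vertex $p\in Y\cup T$, Lemma \ref{lem:ports}(1) gives a relation
\begin{equation}\label{eq:local}
\alpha_p\,\rho_p\circ r+\sum_{\xi}\beta_\xi\lc_\xi=0\qquad\text{on }U_p.
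\end{equation}
Here $\xi$ runs over the directions at $p$ that point into $Y$, all $\beta_\xi$ are nonzero, and the first term is omitted if $p\notin T$. None of these choices depends on the lift. For $e\in E_Y$ with ends $\xi$ at $e^-$ and $\xi'$ at $e^+$, set $\theta_e=\beta_\xi/\beta_{\xi'}$. In case (a), replace $\theta_e$ by a different element of $k^*$ for exactly one edge, and let $\xi_0$ be the initial end of that edge.

Given a lift and $\kappa$ as in the statement, multiply \eqref{eq:local} by $\kappa(p)$, sum over $p$, and restrict to $W$. Since $G_e=0$ on $W$, an edge $e\in E_Y$ contributes
\[
\big(\kappa(e^-)\beta_\xi-\kappa(e^+)\beta_{\xi'}\lambda_e^{s_e}\big)\lc_\xi.
\]
The coefficient is zero, except for the chosen edge in case (a). Since $r(W)\subset F$, the residue terms add up to zero in cases (a) and (b), and to a nonzero multiple of $\lc_{\xi_0}$ in case (c). In case (b), the term of $\xi_0$ is left over. So in every case $\lc_{\xi_0}$ vanishes on $W$, and Proposition \ref{prop:reduction}(3) applies.
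\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that an arbitrary potential $\phi$ is realized on every lift if and only if it has no obstruction. One direction is Proposition \ref{prop:sufficient}. If $\phi$ has an obstruction, then since $s_e\neq0$ and $k$ is algebraically closed, Lemma \ref{lem:anyLift} provides a lift with $\lambda_e^{s_e}=\theta_e$ for all $e\in E_Y$. Now apply Proposition \ref{prop:necessary} with $\kappa=1$.
\end{proof}

\begin{remark}\label{rem:algorithm}
To search for an obstruction, we may assume that its exceptional point, if any, is a midpoint $p_0$, and try each midpoint in turn. Cut $\Gamma$ at $N\cup\{p_0\}$. Start with all bounded sloped pieces as $Y$ and all passes in $N\cup\{p_0\}$ as $T$. Whenever a node violates (ii), remove it from $T$ and delete the pieces adjacent to it. Whenever a point $p$ is the only point of $T$ on some summit, remove it from $T$; this is a connectivity test in $\{\phi\leq\phi(p)\}$. No step removes part of an obstruction of the kind we seek, and what remains at the end is empty or an obstruction. The number of operations is polynomial in $d$.
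\end{remark}

\section{Plane lifts and non-internal divisors}\label{sec:plane}

We now return to plane curves. We begin with a class of divisors whose realizability is independent of $C$. The condition that appears is the one found in \cite{MUW} for realizability on some curve, adapted to our setting.

Let $H_\phi$ be the multigraph whose vertices are the values of $\phi$ at the vertices of $\Gamma$, with an edge from $\phi(v)$ to $\phi(v')$ for each edge $vv'$ of $\Gamma$ that is a sloped segment. A cycle in $H_\phi$ gives a relation $\sum\pm s_e\ell_e=0$. So $H_\phi$ is a forest if the lengths of these edges are linearly independent over $\QQ$. It has no edges at all if $\max\phi-\min\phi$ is less than every edge length, as happens for $\calD$ near $\self$.

\begin{corollary}\label{cor:forest}
Let $\trop(C)=\Gamma$, and let $\phi$ be a twist of the bounded potential of $\calD$ such that $H_\phi$ is a forest. Then $\calD$ is $C$-realizable if and only if every pass that carries no chip lies on the summit of a circuit. In that case $\phi$ has no obstruction.
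\end{corollary}

\begin{proof}
Let $p$ be a pass with no chip that lies on no summit. Take $T=\{p\}$. Let $Y$ be a short interval in the direction of positive slope if $p$ is a vertex, and empty otherwise. This is an obstruction with $E_Y=\varnothing$, so by Proposition \ref{prop:necessary}, $\phi$ is realized on no lift.

By Proposition \ref{prop:sufficient} and Lemma \ref{lem:adjunction}, it remains to find such a pass in any obstruction $(Y,T)$. If $E_Y=\varnothing$, then (ii) forces $T$ to be a single point with no chip, and by (i) it lies on no summit. Otherwise $E_Y$ spans a subforest of $H_\phi$, which has at least two leaves. Choose a leaf $c$ that, in cases (b) and (c), is not the height of the node of $\xi_0$. Among all directions at vertices of height $c$, exactly one points into $Y$, say at $p$. By (ii), $p$ has no chip, lies in $T$, and is the only point of $T$ of height $c$. By (i), it lies on no summit.
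\end{proof}

\begin{example}\label{ex:cycle}
Let $\gamma$ be any cycle of $\Gamma$, and let $\phi=\min(\operatorname{dist}(\cdot,\gamma),\epsilon)$ for a small positive $\epsilon\in\Lambda$. This is the potential of the divisor obtained from $\self$ by pushing all chips on $\gamma$ off it. The cycle $\gamma$ is a trap, so the divisor is not internal. The passes of height $0$ lie on the summit of $\gamma$. The others have the maximal height $\epsilon$, and by the balancing condition every edge lies on a circuit. So $\phi$ has no obstruction, and the divisor is $C$-realizable for every $C$.
\end{example}

To prove Theorem \ref{thm:plane}, we must decide when a plane curve can satisfy the equations of Proposition \ref{prop:necessary}.

\begin{definition}\label{def:resonant}
An obstruction $(Y,T)$ is \emph{resonant} if there is a nonzero integer chain $\sum_{e\in E_Y}c_e\,e$, with boundary supported on $T$, such that $\sum c_es_eL_e=0$.
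\end{definition}

In particular, an obstruction is non-resonant if the lengths of the edges in $E_Y$ can be varied independently by deforming $\Gamma$ in the plane.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Part (1) follows from Proposition \ref{prop:sufficient} and Lemma \ref{lem:adjunction}.

For (2), consider the homomorphism of tori
\[
(\hat f,\kappa)\longmapsto\big(\hat f^{s_eL_e}\kappa(e^+)/\kappa(e^-)\big)_{e\in E_Y},
\]
where $\hat f\in(k^*)^A$ and $\kappa$ is as in Proposition \ref{prop:necessary}. A character $(c_e)$ is trivial on the image exactly when $\sum c_e\,e$ has boundary in $T$ and $\sum c_es_eL_e=0$. So for a non-resonant obstruction the homomorphism is surjective. The leading coefficients of $f$ can be chosen freely without changing $\Gamma$. By Lemma \ref{lem:planeGluing}, some $f$ therefore satisfies the hypothesis of Proposition \ref{prop:necessary}, and we conclude by Lemma \ref{lem:adjunction}.

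For (3), an internal divisor has no obstruction, by Lemma \ref{lem:internal}, Proposition \ref{prop:trap} and Theorem \ref{thm:main}. This covers $g=0$. So let $g=1$, let $\gamma$ be the cycle, and suppose that $\calD$ is not internal. Then no chip lies in the interior of an edge of $\gamma$. There is also at most one chip on $\gamma$, since two could be moved around $\gamma$ in opposite directions.

Orient $\gamma$, and let $u_e$ and $s_e$ be the primitive direction vector and the slope of $\phi$ along each of its edges. The common kernel of the $L_e$ consists of the affine functions on $A$. So the $b$ vectors $L_e$ span a space of dimension $|A|-3=b-2$, and the only relations among them are those saying that $\gamma$ closes up:
\begin{equation}\label{eq:closing}
\sum_{e\subset\gamma}\langle m,u_e\rangle L_e=0,\qquad m\in\RR^2.
\end{equation}

Suppose first that $\sum_{e\subset\gamma}s_eL_e=0$. Then $s_e=\langle m,u_e\rangle$ for some $m$, which is integral because two consecutive $u_e$ form a lattice basis. So some twist is constant on $\gamma$. An obstruction for this twist contains no edge of $\gamma$, and is non-resonant by \eqref{eq:closing}. Hence (1) or (2) applies.

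Suppose now that $\sum_{e\subset\gamma}s_eL_e\neq0$. By \eqref{eq:closing} this sum is the same for all twists, and we choose one with no flat segments. Let $T=\varnothing$, and let $Y$ be $\gamma$ together with a short interval leaving $\gamma$ at its chip, if there is one. This is a non-resonant obstruction, so (2) applies.
\end{proof}

In genus $1$ we can also describe the non-internal realizable divisors of each individual curve, which completes the partial description in \cite[\S5]{LS}. The answer is in the spirit of Speyer's well-spacedness condition \cite{Spe}, and holds in any characteristic.

Write $X=K^*/q^\ZZ$, and let $\calD=p_1+\dots+p_d$ be rational and not internal. Each $p_i$ lies on one of the trees attached to the cycle, at some distance $\delta_i$ from the cycle, and at most one $\delta_i$ is zero. Say that a point $Q\in B$ lies \emph{beyond} $p_i$ if the path from the cycle to $Q$ contains $p_i$. Choose a point $Q_i\in B$ beyond each $p_i$. Each tree has as many legs as vertices, counting its root, and $\calD\sim\self$. Hence the class of $\prod_jB_j/\prod_iQ_i$ has a unique representative $c$ of valuation zero. Put $\delta(Q_1,\dots,Q_d)=\nu(c-1)\in[0,\infty]$.

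\begin{theorem}\label{thm:genus1}
Let $g=1$, and let $\calD\in|\self|$ be rational and not internal. Then $\calD$ is $C$-realizable if and only if, for every choice of the points $Q_i$, the minimum of
\[
\delta_1,\ \dots,\ \delta_d,\ \delta(Q_1,\dots,Q_d)
\]
is attained at least twice.
\end{theorem}

\begin{proof}
Since $\Omega_X$ is trivial, Lemma \ref{lem:adjunction} shows that $\calD$ is realizable if and only if there are points $P_i$ with $\tau(P_i)=p_i$ and $\prod P_i=\prod B_j$ in $K^*/q^\ZZ$. If $P$ and $Q$ retract to the same point of the cycle, we represent $P/Q$ by a unit. Then $\nu(P/Q-1)$ is the length of the common part of the paths from the cycle to $P$ and to $Q$. Hence $\tau(P)=p_i$ if and only if $P/Q$ is a unit with $\nu(P/Q-1)=\delta_i$ for every $Q$ beyond $p_i$. Necessity now follows from $\prod(P_i/Q_i)=c$ and the ultrametric inequality.

For sufficiency, assume that $\delta_1\leq\dots\leq\delta_d$. Choose $P_2,\dots,P_d$ over $p_2,\dots,p_d$, and define $P_1$ by $\prod P_i=\prod B_j$. For each choice of the $Q_i$ we have $P_1/Q_1=c\prod_{i\geq2}(Q_i/P_i)$.

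If $\delta_1<\delta_2$, the hypothesis gives $\nu(c-1)=\delta_1$. So $\nu(P_1/Q_1-1)=\delta_1$ for every $Q_1$ beyond $p_1$, and $\tau(P_1)=p_1$.

If $\delta_1=\delta_2$, then $\delta_1>0$, and the hypothesis gives $\nu(P_1/Q_1-1)\geq\delta_1$. Multiply $P_1$ and divide $P_2$ by $1+t^{\delta_1}w$, where $w\in R$. For all but finitely many values of $\bar w$, the new points lie over $p_1$ and $p_2$.
\end{proof}

\begin{example}[The realizable locus depends on $C$]
Consider Figure \ref{fig:square}, with vertices $(\pm1,\pm1)$ and with $p_1,p_3$ at equal distances from the square. By \eqref{eq:closing}, a relation that involves a side of the square also involves the opposite side. So the obstruction is non-resonant, and $3p_1+p_3$ is not $C$-realizable for some $C$.

Now let $C$ be given by $1+t(x+y+x^{-1}+y^{-1})$. The automorphism $(x,y)\mapsto(y,x^{-1})$ rotates $\Gamma$ by a right angle. It has no fixed point on $X$, so it is a translation of order $4$ that permutes $B_1,\dots,B_4$ cyclically. Hence $3B_1+B_3\sim B$, and $\delta(B_1,B_1,B_1,B_3)=\infty$. By Theorem \ref{thm:genus1}, the divisor is realizable for this $C$.
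\end{example}

Our last example shows that the resonance hypothesis cannot be dropped, and that Theorem \ref{thm:plane}(3) fails for every $\Gamma$ of genus at least $2$.

\begin{example}\label{ex:resonant}
Let $g\geq2$, and let $\Gamma'$ be a general, distant, rational translate of $\Gamma$. The two curves meet transversally, so $\Gamma\cdot\Gamma'$ is $C$-realizable for every $C$ by \cite{OP} and \cite[Lemma 3.2]{LS}. Its bounded potential is the difference of the tropical polynomials of $\Gamma'$ and $\Gamma$. The bounded edges of $\Gamma$ lie in one region of the complement of $\Gamma'$, say the one dual to $a_0$. So on the cycle dual to an interior lattice point $a$, the twist by $m$ is affine with linear part $a_0-a+m$. For each $m$, this is nonzero for some $a$.

That cycle has no chips, so the spaces $U_p$ along it are lines. If the twist is realized on a lift, the equations $G_e=0$ force the non-trivial monomial $\prod\lambda_e^{s_e}$ around the cycle to take one fixed value. By Lemma \ref{lem:anyLift} and Proposition \ref{prop:sufficient}, every twist has an obstruction. By Theorem \ref{thm:plane}(2), all these obstructions are resonant.
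\end{example}

This leaves one case open.

\begin{question}
Suppose that every twist of the bounded potential of $\calD$ has an obstruction, and that all of them are resonant. Is there a combinatorial criterion for $\calD$ to be $C$-realizable for every plane curve $C$ with $\trop(C)=\Gamma$?
\end{question}

\end{document}
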